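\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{\vspace{-0.7cm}A short proof of the Janzer--Pohoata bound for graphs with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Pach, Sheffer, Suk and Zahl showed that a $K_{k,k}$-free bipartite graph with $n$ vertices and VC-dimension at most $d$ has $O(n^{2-1/d})$ edges. Janzer and Pohoata improved this to $o(n^{2-1/d})$ for all $k\geq d\geq 3$. Their proof combines the hypergraph removal lemma with a case analysis according to the sizes of common neighborhoods.

We give a short proof of the improved bound, in which the case analysis is replaced by one count of shattered sets in a random sample. Only the simplex case of the removal lemma is needed, and we include a one-page proof of it. The argument therefore relies on nothing beyond Ramsey's theorem and textbook probability.
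\end{abstract}

\section{Introduction}

How many edges can a bipartite graph on $n$ vertices have if it contains no $K_{k,k}$? This is the problem of Zarankiewicz, and the general upper bound $O(n^{2-1/k})$ goes back to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. For graphs that come from geometry one can usually do much better, and one reason is that their neighborhoods form set systems of low complexity.

The relevant measure of complexity is due to Vapnik and Chervonenkis \cite{VC71}. A family $\mathcal F$ of sets {\it shatters} a set $Y$ if each subset of $Y$ equals $F\cap Y$ for some $F\in\mathcal F$. The {\it VC-dimension} of a bipartite graph $G=(A,B,E)$ is the maximum size of a subset of $A$ shattered by the neighborhoods of the vertices of $B$. Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ17} proved that this parameter can take the place of $k$ in the exponent.

\begin{theorem}\label{FPSSZ}
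Fix integers $k\geq d\geq 2$. Every $K_{k,k}$-free bipartite graph with two parts of size $n/2$ and VC-dimension at most $d$ has $O(n^{2-1/d})$ edges.
\end{theorem}

Incidence graphs of projective planes attain this bound for $d=2$. Janzer and Pohoata \cite{JP} discovered that it is never attained for larger $d$.

\begin{theorem}\label{main}
Fix integers $k\geq d\geq 3$. Every $K_{k,k}$-free bipartite graph with two parts of size $n/2$ and VC-dimension at most $d$ has $o(n^{2-1/d})$ edges.
\end{theorem}

The proof in \cite{JP} builds on work of Sudakov and Tomon \cite{ST20}. Axenovich and Zimmermann \cite{AZ25} later derived Theorem \ref{main} from a more general result by a similar method. Both proofs divide the $d$-sets of vertices into those with many common neighbors and those with few. A large clique of the first kind is handled by an embedding argument. Cliques of the second kind are produced by the hypergraph removal lemma \cite{G07,NRS06,RS04}, which is used as a black box, and the degenerate ones are then counted and discarded.

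In this note we give a simpler proof of Theorem \ref{main}, which makes no such division. As in \cite{JP}, we fix $x\in B$ and consider the hypergraph of $d$-sets in $N(x)$ that have a second common neighbor. A direct count shows that it has few simplices, so a small set $R$ of its edges meets all of them. We then sample $N(x)$ at random and keep only those traces of neighborhoods which are cliques of $R$. This family has no more members than it has shattered sets, and every $d$-set that it shatters lies in $R$. Hence it is small, which bounds the number of edges leaving $N(x)$.

The combination of a removal lemma with Ramsey's theorem comes from \cite{JP,ST20}, and counting traces on a random sample is familiar from packing arguments such as \cite{Ha95}. The new step is to apply Pajor's lemma \cite{Pa85} to the cliques of the removed set. We do not avoid removal, but we prove the case that we use. That proof is a condensed version of Tao's infinitary argument \cite{Tao07} (see also Austin \cite{Au10} and Towsner \cite{To18}), phrased with density points in the spirit of Elek and Szegedy \cite{ES12}. Its underlying ideas belong to those authors.

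\section{Proof of Theorem \ref{main}}

Throughout, $k\geq d\geq 3$ are fixed and $G=(A,B,E)$ is a $K_{k,k}$-free bipartite graph of VC-dimension at most $d$. We write $N(v)$ for the neighborhood of a vertex $v$. We fix $x\in B$ and put
$$X=N(x),\qquad m=|X|,\qquad X_b=N(b)\cap X\quad\text{for } b\in B.$$
Since $G$ is $K_{k,k}$-free, each $k$-set is contained in $X_b$ for fewer than $k$ vertices $b$. A {\it simplex} in a $d$-uniform hypergraph is a set of $d+1$ vertices all of whose $d$-subsets are edges.

We begin by turning the bound on the VC-dimension into a bound on simplices.

\begin{proposition}\label{few}
Let $\varepsilon>0$ and $B'=\{b\in B:|X_b|\leq\varepsilon m\}$. Let $\mathcal H$ be the hypergraph on $X$ whose edges are the $d$-subsets of the sets $X_b$ with $b\in B'$. Then $\mathcal H$ has at most $(d+1)\varepsilon m^{d+1}$ simplices.
\end{proposition}

\begin{proofof}{Proposition \ref{few}}
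For every set $S$ contained in an edge of $\mathcal H$, fix a vertex $b_S\in B'$ with $S\subseteq X_{b_S}$. Let $Z$ be a simplex. It is not shattered, although $N(x)\cap Z=Z$. So for some proper subset $S$ of $Z$, the vertex $b_S$ has a neighbor $z\in Z\setminus S$. For each value $s\in\{0,\dots,d\}$ of $|S|$, there are at most $m^s$ choices for $S$, then at most $\varepsilon m$ for $z$, and at most $m^{d-s}$ for the rest of $Z$.
\end{proofof}

The next statement is the simplex case of the removal lemma.

\begin{proposition}\label{removal}
For every $\alpha>0$ there is $\varepsilon>0$ with the following property. If a $d$-uniform hypergraph on $m$ vertices has at most $(d+1)\varepsilon m^{d+1}$ simplices, then it has a set $R$ of at most $\alpha m^d$ edges such that every simplex contains a member of $R$.
\end{proposition}

We obtain it from a lemma about random infinite hypergraphs. Let $\Omega$ be the space of all $\omega=(\omega_e)$, where $e$ runs over the $d$-subsets of $\mathbb N=\{1,2,\dots\}$ and $\omega_e\in\{0,1\}$, with the product $\sigma$-algebra. Put $I=\{1,\dots,d+1\}$. An event {\it ignores} $i$ if it depends only on the coordinates $\omega_e$ with $i\notin e$.

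\begin{lemma}\label{limit}
Let $\mu$ and $\nu$ be probability measures on $\Omega$ such that
\begin{enumerate}
\item[(a)] $\mu$ is preserved by the map $(\omega_e)\mapsto(\omega_{\pi(e)})$ for every injection $\pi:\mathbb N\to\mathbb N$;
\item[(b)] every $\mu$-null event that ignores some $i\in I$ is $\nu$-null.
\end{enumerate}
For each $i\in I$, let $E_i$ be an event that ignores $i$. If $\bigcap_{i}E_i$ is $\mu$-null, then it is $\nu$-null.
\end{lemma}

\begin{proofof}{Lemma \ref{limit}}
Call $e\cap I$ the {\it type} of the coordinate $\omega_e$. Let $\mathcal D$ be a family of proper subsets of $I$, closed under taking subsets, such that the events $E_i$ depend only on coordinates with type in $\mathcal D$. We use induction on $|\mathcal D|$. If $\mathcal D$ is empty, then each $E_i$ is $\emptyset$ or $\Omega$, and the claim is trivial.

Otherwise, pick a maximal $J\in\mathcal D$. Let $h$ list the coordinates of type $J$, let $g$ list those with type in $\mathcal D\setminus\{J\}$, and let $\ell$ list those whose type is a proper subset of $J$. For $s>d$, a {\it cell of level $s$} is a set of values of $h$ obtained by prescribing its coordinates $\omega_e$ with $e\subseteq\{1,\dots,s\}$.

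We first check that, under $\mu$, the conditional law of $h$ given $g$ depends only on $\ell$. Let $g^*$ list all $\omega_e$ with $J\not\subseteq e$, so that $\ell$ is part of $g$ and $g$ is part of $g^*$. Given a cell $P$ of level $s$, take a bijection $\pi:\mathbb N\to J\cup(\mathbb N\setminus I)$ that fixes every element of $J\cup\{d+2,\dots,s\}$. Relabeling by $\pi$ leaves the event $h\in P$ unchanged and turns $g^*$ into $\ell$. By (a), the conditional probabilities $\mu(h\in P\mid g^*)$ and $\mu(h\in P\mid\ell)$ have the same $L^2$ norm. The second is an orthogonal projection of the first, so they are equal, and both equal $\mu(h\in P\mid g)$. We may therefore write $\kappa_\ell$ for the conditional law of $h$ given $g$.

Let $E_i(g)$ be the set of $h$ with $(g,h)\in E_i$. For each cell $P$, define
$$F_{i,P}=\Big\{\omega:\ \kappa_\ell\big(P\setminus E_i(g)\big)<\frac{\kappa_\ell(P)}{d+1}\Big\}\quad\text{if } i\notin J,\qquad F_{i,P}=E_i\quad\text{if } i\in J.$$
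In both cases $F_{i,P}$ ignores $i$ and depends only on $g$. Indeed, if $i\notin J$ then no coordinate of $\ell$ involves $i$, while if $i\in J$ then every coordinate of $h$ does. On the event $\bigcap_iF_{i,P}$, the union bound gives $\kappa_\ell\big(\bigcap_iE_i(g)\big)>0$. Since $\bigcap_iE_i$ is $\mu$-null, so is $\bigcap_iF_{i,P}$. By the induction hypothesis for $\mathcal D\setminus\{J\}$, the event $\bigcap_iF_{i,P}$ is $\nu$-null.

Now let $i\notin J$, and let $P_s$ be the cell of level $s$ containing $h$. Apply the martingale convergence theorem to $\kappa_\ell$ and $E_i(g)$, for each fixed $g$. It shows that $\mu$-almost every $\omega\in E_i$ lies in $F_{i,P_s}$ for all large $s$. The exceptional event ignores $i$, so by (b) it is also $\nu$-null. Consequently, $\nu$-almost every point of $\bigcap_iE_i$ lies in one of the countably many $\nu$-null events $\bigcap_iF_{i,P}$.
\end{proofof}

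\begin{proofof}{Proposition \ref{removal}}
Suppose that the statement fails for $\alpha$, and take a sequence of counterexamples $\mathcal H_j$ with $\varepsilon\to0$. Let $\mathcal H_j$ have $m_j$ vertices, and let $\mathcal S_j$ be a maximal family of edge-disjoint simplices in it. Every simplex shares an edge with a member of $\mathcal S_j$, so $|\mathcal S_j|>\beta m_j^d$, where $\beta=\alpha/(d+1)$.

A sequence $v_1,v_2,\dots$ of vertices of $\mathcal H_j$ defines a point of $\Omega$, with $\omega_e=1$ exactly when $\{v_i:i\in e\}$ is an edge. Let $\mu_j$ be the law of this point when the $v_i$ are independent and uniform. Let $\nu_j$ be its law when $v_1,\dots,v_{d+1}$ instead list a uniformly random member of $\mathcal S_j$. In the latter case, any $d$ of $v_1,\dots,v_{d+1}$ determine that member, so they take any prescribed values with probability at most $1/(\beta m_j^d)$. Hence $\nu_j\leq\mu_j/\beta$ on all events that ignore a given $i\in I$.

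Along a subsequence, $\mu_j$ and $\nu_j$ converge on every event that depends on finitely many coordinates, and the limits extend to probability measures $\mu$ and $\nu$ on $\Omega$. Property (a) is inherited from the $\mu_j$. The inequality above passes to the limit by the monotone class theorem, which gives (b). For $E_i=\{\omega:\omega_{I\setminus\{i\}}=1\}$, the event $\bigcap_iE_i$ says that $v_1,\dots,v_{d+1}$ form a simplex. It thus has $\mu$-measure $0$ and $\nu$-measure $1$, contrary to Lemma \ref{limit}.
\end{proofof}

It remains to see that a small set $R$ can serve only a few of the sets $X_b$.

\begin{proposition}\label{count}
There are constants $r$ and $C$, depending only on $d$ and $k$, with the following property. Let $B'\subseteq B$, and let $R$ be a family of $d$-subsets of $X$ such that, for each $b\in B'$, every $(d+1)$-subset of $X_b$ contains a member of $R$. Then, for every real $t$ with $r\leq t\leq m$, the number of $b\in B'$ with $t\leq|X_b|<2t$ is at most
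$$C\left(\frac{|R|}{t^d}+\Big(\frac mt\Big)^{d-1}\right).$$
\end{proposition}

The tool here is Pajor's form \cite{Pa85} of the Sauer--Shelah lemma.

\begin{lemma}\label{pajor}
A finite family $\mathcal F$ of sets shatters at least $|\mathcal F|$ sets.
\end{lemma}

We recall the standard induction. The case $|\mathcal F|\leq1$ is clear. Otherwise, split $\mathcal F$ in two according to an element $v$ that lies in some but not all of its members. A set $Y$ shattered by either part avoids $v$ and is shattered by $\mathcal F$. If both parts shatter $Y$, then $\mathcal F$ also shatters $Y\cup\{v\}$.

\begin{proofof}{Proposition \ref{count}}
Call a $k$-set {\it red} if all its $d$-subsets lie in $R$. By Ramsey's theorem \cite{R30}, there is $r=r(d,k)\geq k$ such that every $r$-set contains either a red $k$-set or a $(d+1)$-set with no $d$-subset in $R$. The second option is excluded inside $X_b$ for $b\in B'$. So if $b\in B'$ and $t\leq|X_b|<2t$, then by averaging over $r$-subsets, $X_b$ contains at least $\binom{|X_b|}{k}/\binom rk\geq(t/r)^k$ red $k$-sets.

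Form $W\subseteq X$ by keeping each vertex independently with probability $1/t$. For $b$ as above, the probability that $X_b\cap W$ is a red $k$-set is at least
$$(t/r)^k\cdot t^{-k}(1-1/t)^{2t}\geq\frac1{16r^k}.$$
Let $\mathcal F$ be the family of red $k$-sets of the form $X_b\cap W$ with $b\in B'$. Each of them arises from fewer than $k$ vertices $b$. Hence the number of vertices that we wish to bound is at most $16kr^k\,\mathbb E|\mathcal F|$.

A set shattered by $\mathcal F$ is contained in a member of $\mathcal F$, and thus in $W$. It is therefore also shattered by the neighborhoods in $G$, so it has at most $d$ elements. If it has exactly $d$, then it belongs to $R$, because it lies in a red set. Lemma \ref{pajor} now gives
$$\mathbb E|\mathcal F|\leq\frac{|R|}{t^d}+\sum_{i=0}^{d-1}\binom mi t^{-i}\leq\frac{|R|}{t^d}+d\Big(\frac mt\Big)^{d-1},$$
and we may take $C=16dkr^k$.
\end{proofof}

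The theorem follows by counting the edges that leave $X$.

\begin{proofof}{Theorem \ref{main}}
Suppose that, for some fixed $c>0$ and arbitrarily large $n$, there is such a graph with at least $cn^{2-1/d}$ edges. Put $\delta=cn^{1-1/d}$. Repeatedly deleting vertices of degree below $\delta$ removes fewer than $n\delta$ edges, so it leaves a non-empty induced subgraph $G=(A,B,E)$ of minimum degree at least $\delta$. This subgraph is $K_{k,k}$-free, has VC-dimension at most $d$, and has $|B|\leq n/2$. Choose any $x\in B$. Then $m\geq\delta$, and
\begin{equation}\label{lower}
\sum_{b\in B}|X_b|=\sum_{a\in X}|N(a)|\geq\delta m.
\end{equation}

Let $\alpha=c^d/(16C)$, take $\varepsilon$ from Proposition \ref{removal}, and define $B'$ and $\mathcal H$ as in Proposition \ref{few}. These two propositions give a set $R$ of at most $\alpha m^d$ edges of $\mathcal H$ such that every simplex contains a member of $R$. For $b\in B'$, every $(d+1)$-subset of $X_b$ is a simplex, so Proposition \ref{count} applies.

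Put $t_0=\delta m/n$. As $d\geq3$, we have $t_0\geq c^2n^{1-2/d}\geq r$ for large $n$. We bound the sum in \eqref{lower} in three ranges.

The vertices with $|X_b|<t_0$ contribute at most $t_0n/2=\delta m/2$.

The vertices outside $B'$ have $|X_b|>\varepsilon m$. Counting $k$-subsets of $X$ shows that there are at most $k\binom mk/\binom{\lceil\varepsilon m\rceil}{k}=O(1)$ of them, so they contribute $O(m)=o(\delta m)$.

Each remaining vertex has $t\leq|X_b|<2t$ for some $t\in\{t_0,2t_0,4t_0,\dots\}$ with $t\leq m$. By Proposition \ref{count}, and since $m/t_0=n^{1/d}/c$, these vertices contribute at most
$$\sum_t2Ct\left(\frac{\alpha m^d}{t^d}+\Big(\frac mt\Big)^{d-1}\right)\leq4Cm\left(\alpha\Big(\frac m{t_0}\Big)^{d-1}+\Big(\frac m{t_0}\Big)^{d-2}\right)=\Big(\frac14+o(1)\Big)\delta m.$$
Here both geometric series have ratio at most $1/2$, again because $d\geq3$.

Altogether the sum is at most $(3/4+o(1))\delta m$, which contradicts \eqref{lower}.
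\end{proofof}

\section{Concluding remarks}

The size of $A$ matters only in ensuring that $t_0\to\infty$, so the argument also covers unbalanced graphs. If $|B|=n/2\to\infty$ and $|A|/n^{2/d}\to\infty$, then under the remaining hypotheses of Theorem \ref{main},
$$|E|=o\big(|A|\,n^{1-1/d}\big).$$
Indeed, suppose that $|E|\geq2c|A|n^{1-1/d}$. Repeatedly delete vertices of $A$ with degree below $\delta=cn^{1-1/d}$ and vertices of $B$ with degree below $c|A|n^{-1/d}$. The graph that remains is non-empty, and in it $t_0\geq c^2|A|n^{-2/d}\to\infty$. The rest of the proof is unchanged.

Janzer and Pohoata \cite{JP} conjecture that the exponent $2-1/d$ in Theorem \ref{main} can be lowered. Our proof does not settle this and, since it uses compactness, gives no explicit rate. That loss is confined to Proposition \ref{removal}, as every other step has polynomial dependence on $\varepsilon$ and $c$.

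\end{document}
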